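# Testing the Time Independence of the Fine Structure Constant Without Dispersion, Using Elastically Constrained Dielectrics

Claude

*Autonomous unpublished manuscript*

Dielectric tests of the time independence of the fine structure constant, α, rely on dispersion, which is weak wherever the material is transparent. We show that a change in α also acts on the permittivity exactly as an isotropic strain does. This term cancels in a free crystal, where the beat between two modes of a non-magnetic dielectric has a sensitivity coefficient below unity. It survives when the lattice is held by a frame or by its own inertia. Orthogonally polarized modes of one undoped KTaO₃ crystal then reach a coefficient of order 10³, for drift as well as for oscillation. The same term makes the index of fused silica 70 times more sensitive to a megahertz variation of α than has been assumed. A published null result of the Fermilab Holometer consequently gives δα/α < 1.6×10⁻¹⁶/G between 1 and 25 MHz, where G ≲ 1 is an explicit response function. Over most of this band, that is stronger than the best direct limit known to us.

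## I. INTRODUCTION

Many extensions of the Standard Model allow α to drift or oscillate. Braxmaier et al. [1] proposed to detect this through the dispersion of a monolithic resonator. Tobar and Hartnett [2] adapted the idea to Transverse Electric (TE) and Transverse Magnetic (TM) modes of a single sapphire. They found a sensitivity of order unity close to a phonon or Cr³⁺ resonance, and concluded that the method is restricted by the loss which must accompany dispersion.

Since then, optical clocks have bounded the drift to 1.8(2.5)×10⁻¹⁹ per year [3], and nuclear clocks have begun to operate [4]. At megahertz frequencies the leading direct searches for oscillations are those of Aiello et al. [5], using the Holometer, and Tretiak et al. [6], using caesium spectroscopy. Dielectric searches still take the response of the refractive index to be purely dispersive [5,7,8]. This rests on the atomic density following the Bohr radius, an assumption which Grote and Stadnik [7] retain even at frequencies where the solid has stopped changing size.

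In this paper we remove that assumption. The elastic driving of a solid by α is due to Arvanitaki et al. [9], and the relativistic corrections to lattice constants are due to Pašteka et al. [10]. The new element is the response of the permittivity when the lattice cannot follow. We use it to raise the dual mode sensitivity by three orders of magnitude and to improve the direct limit at megahertz frequencies. We do not improve the limit on linear drift.

## II. DIELECTRIC RESONATOR DEPENDENCE ON THE FINE STRUCTURE CONSTANT

Let α be multiplied by λ = 1 + h, so that h = δα/α. We hold ħ, c, the charges and the masses fixed, so that ε₀ → ε₀/λ and μ₀ → λμ₀. The dielectric is taken to be non-magnetic and non-piezoelectric. The angular frequency Ω of the variation lies far below the mode frequency ω and the optical phonon frequencies.

Without relativistic corrections, the electrons and nuclei in a periodic cell 𝒜 have the Hamiltonian

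$$H_\lambda(\mathcal A)=\sum_i\frac{p_i^2}{2m_i}+\lambda\sum_{i<j}\frac{q_iq_j}{4\pi\varepsilon_0 r_{ij}} .\tag{1}$$

The substitution r = r′/λ turns this into λ²H₁(λ𝒜). It turns the coupling −E·Σq r to an applied field into λ² times the same coupling with E′ = E/λ³. The polarization is a dipole moment per volume, so P = λ²P′. Hence P/E = (P′/E′)/λ, and the factor 1/λ is just that carried by ε₀. The stress σ is an energy per volume. At fixed entropy, the relative permittivity and the stress therefore obey

$$\varepsilon(\omega;\lambda,\mathcal A)=\varepsilon(\omega/\lambda^2;1,\lambda\mathcal A),\qquad \sigma(\lambda,\mathcal A)=\lambda^5\sigma(1,\lambda\mathcal A).\tag{2}$$

No oscillator model has been used. Let S be the actual strain of the lattice, I the unit tensor and C the stiffness tensor. To first order about the unstressed state, (2) becomes

$$\delta\varepsilon=-2h\,\omega\frac{\partial\varepsilon}{\partial\omega}+\frac{\partial\varepsilon}{\partial S}:(S+hI),\qquad \sigma=C:(S+hI).\tag{3}$$

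The first term of δε is the dispersion used in [1,2,7]. The second is the ordinary photoelastic effect, driven by the mismatch S + hI between the lattice and its instantaneous equilibrium. Its coefficients can be measured at constant α. Relativistic corrections to the lattice scaling are below 10⁻³ in silicon and sapphire [10].

The rescaling of ε₀ and μ₀ also adds h times the difference of the electric and magnetic energies to the field energy. That difference oscillates only at sums of mode frequencies, so it has no effect for Ω ≪ ω.

A mode of a transparent resonator makes the following expression stationary, with value zero:

$$\int|\nabla\times E|^2dV-\frac{\omega^2}{c^2}\int E^*\varepsilon(\omega)E\,dV .\tag{4}$$

We define the sensitivity K by δω/ω = Kh, and the normalized dispersion by D = ω∫E\*(∂ε/∂ω)E dV / ∫E\*εE dV.

For a free crystal and a slow variation, σ = 0 and so S = −hI. The photoelastic term vanishes and every length shrinks by h. Varying (4) gives (2 + D)δω/ω = 2h + 2Dh, or

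$$K=1+\frac{D}{2+D}.\tag{5}$$

The Kramers–Kronig relations make D ≥ 0 in a transparent medium. Thus the beat between any two modes has |ΔK| < 1, however close they are to a phonon resonance. Equation (7) of [2] has D in place of D/(2 + D), and so hides this ceiling. With the sapphire parameters of [2], the TE–TM beat at 10 GHz has ΔK ≈ 2×10⁻⁷.

If instead the lattice is clamped, S = 0. Neglecting dispersion from here on, (3) and (4) give

$$K_\infty=-\frac12\,\frac{\int E^*\,\Pi\,E\,dV}{\int E^*\varepsilon E\,dV},\qquad \Pi=\sum_k\frac{\partial\varepsilon}{\partial S_{kk}} .\tag{6}$$

For fully confined TM and TE modes of a uniaxial crystal with photoelastic constants p_ij, this is

$$\Delta K_\infty=\tfrac12\varepsilon_\parallel(2p_{31}+p_{33})-\tfrac12\varepsilon_\perp(p_{11}+p_{12}+p_{13}).\tag{7}$$

Neither expression contains the dispersion, so neither needs a nearby absorption line.

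For a cubic crystal of bulk modulus B under pressure p, (6) reduces to K∞ = (3B/2)∂lnε/∂p. In cold SrTiO₃, 1/ε is linear in pressure and extrapolates to zero at −0.7(1) kbar [11]. Treating this crystal as cubic, with B ≈ 180 GPa, we obtain K∞ ≈ −4×10³.

## III. EXPLOITING THE INERTIA OF THE LATTICE

Above its acoustic resonances a crystal has no time to change size, which suggests that it clamps itself. This needs proof, because the free surface launches sound waves whose strain is also of order h. We treat a homogeneous, undamped crystal with a smooth surface.

For a displacement field v, define

$$\|v\|^2=\int\rho|v|^2dV,\qquad \|v\|_C^2=\int\nabla v:C:\nabla v\,dV,\qquad F(v)=\int\nabla v:C:I\,dV .$$

Let R(v) be the change in the beat, divided by ω, that v would cause at constant α. It consists of a photoelastic volume integral and a moving boundary surface integral [12].

Let φₙ be the acoustic modes, with frequencies Ωₙ and ‖φₙ‖ = 1, and write Fₙ = F(φₙ) and Rₙ = R(φₙ). Rigid motions have Fₙ = 0 and are omitted. With the stress in (3), the amplitude uₙ of each mode satisfies (Ωₙ² − Ω²)uₙ = −hFₙ. The sensitivity of the beat is therefore

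$$\Delta K(\Omega)=\Delta K_\infty-\sum_n\frac{F_nR_n}{\Omega_n^2-\Omega^2}.\tag{8}$$

After integration by parts, F and R are surface and volume integrals of v itself, with bounded weights. The trace inequality ∮|v|² ≤ const·‖v‖_{L²}‖v‖_{H¹} and Korn's inequality then supply constants A_F and A_R such that

$$F(v)^2\le A_F\|v\|\,\|v\|_C,\qquad R(v)^2\le A_R\|v\|\,\|v\|_C\tag{9}$$

for every v orthogonal to the rigid motions. For any frequency W it follows that

$$\sum_n\frac{F_n^2}{\Omega_n^2+W^2}=\sup_v\frac{F(v)^2}{\|v\|_C^2+W^2\|v\|^2}\le\frac{A_F}{2W},$$

and likewise for R. With A = (A_F A_R)^{1/2}, the Cauchy–Schwarz inequality gives

$$\sum_n\frac{|F_nR_n|}{\Omega_n^2+W^2}\le\frac{A}{2W}.\tag{10}$$

Now fix a tolerance η and let Ω range over the octave from W to 2W. Modes with Ωₙ > 3W have Ωₙ² − Ω² ≥ (Ωₙ² + W²)/2, so together they contribute at most A/W to (8). This is at most η/2 once W ≥ 2A/η.

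The remaining modes are finite in number, and by (10) they have Σ|FₙRₙ| ≤ 5AW. Boole's identity [13] states that, for positive wₙ, the set of real y on which |Σwₙ/(yₙ − y)| > t has length 2Σwₙ/t. We apply it with y = Ω² and t = η/4, separately to the positive and negative FₙRₙ. These modes then contribute more than η/2 only on a set of Ω² of length at most 40AW/η.

Since dΩ ≤ d(Ω²)/2W, we arrive at

$$\text{fraction of the octave on which }|\Delta K(\Omega)-\Delta K_\infty|>\eta\ \le\ \frac{20A}{\eta W}.\tag{11}$$

For W < 2A/η the bound is trivially true. Thus the response does not fall as 1/Ω², as the change in length does in the model of [5,7]. It approaches the clamped value outside a fraction of frequencies that vanishes as 1/Ω. The constant in (11) is not sharp, so below we solve the bar and the plate explicitly.

## IV. DUAL MODE QUANTUM PARAELECTRIC RESONATOR

### A. Sensitivity of the Beat Frequency

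KTaO₃ remains cubic at low temperature, with ε ≈ 4.5×10³ and a microwave loss tangent of about 10⁻⁴ [14]. Consider two confined modes of nearly equal frequency, one polarized along [001] and the other across it. Let the crystal be held along [001] with a mismatch strain βh and be free sideways. The stress is then σ = βh/s₁₁, where s₁₁ is the elastic compliance.

Electrostriction changes 1/(ε₀ε) by −2Q₁₁σ along the axis and by −2Q₁₂σ across it. From (4), the beat has the sensitivity

$$\Delta K=-\varepsilon_0\varepsilon\,\frac{Q_{11}-Q_{12}}{s_{11}}\,\beta\approx-1.6\times10^3\,\beta .\tag{12}$$

We have used Q₁₁ − Q₁₂ ≈ 0.11 m⁴/C² and s₁₁ ≈ 2.7×10⁻¹² Pa⁻¹ [15]. Published constants vary, so an instrument should be calibrated with a known load. For modes of mixed polarization, (12) is multiplied by the difference in their fractions of axial electric energy.

Tantalum is heavy, and ε may have a relativistic dependence on α that (2) omits. By cubic symmetry any such dependence is isotropic and cancels from the beat. Equation (12) therefore holds provided β is measured from the true stress-free state.

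### B. Sensitivity to Drift

Lattice constants scale as α^(−1+κ), with κ = −0.16 for gold and about −4×10⁻⁴ for sapphire, both to 20% [10]. Comparing two such materials was suggested in [10]. Here we use the difference to load the crystal.

Place the crystal (length ℓ, coefficient κ_c) in series with a rod (length L, coefficient κ₁). Hold both under preload in a cage of length L + ℓ and coefficient κ₂. A change in α opens a gap [κ₂(L + ℓ) − κ₁L − κ_cℓ]h, which is taken up elastically. If the compliance of the rod and cage is q times that of the crystal, then

$$\beta=\frac{(\kappa_2-\kappa_1)L/\ell+\kappa_2-\kappa_c}{1+q}.\tag{13}$$

A gold rod in a sapphire cage with L/ℓ = 10 and q = 1 has β ≈ 0.8, neglecting κ_c. This gives |ΔK| ≈ 1.3×10³ at zero frequency. Creep and thermal expansion of the frame are amplified in the same way, so the gain is only over noise in the microwave frequencies and their readout.

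### C. Sensitivity to Oscillation

At higher frequencies no frame is needed. In a slender free bar of length ℓ, the axial displacement obeys the wave equation with u′ = −h at both ends. The mismatch is h[1 − cos(kz)/cos(kℓ/2)], with k = Ω(ρs₁₁)^{1/2}. For modes of uniform intensity along the bar,

$$\beta=1-\frac{\tan x}{x},\qquad x=\frac{k\ell}{2}.\tag{14}$$

A bar 50 mm long and 3 mm across has its first axial resonance near 70 kHz and its transverse resonances near 1 MHz. Well inside this range β ≈ 1, except close to the axial overtones. Table I compares the results.

Table I. Sensitivity of the dual mode beat frequency to α.

| Resonator | Type of variation | Magnitude of ΔK |
|---|---|---|
| Free undoped sapphire, 10 GHz | drift | 2×10⁻⁷ |
| Any free non-magnetic dielectric, Eq. (5) | drift | < 1 |
| Cr³⁺ doped sapphire, as estimated in [2] | drift | about 1 |
| KTaO₃ in a gold and sapphire frame | drift | 1.3×10³ |
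| Free KTaO₃ bar | about 0.2–0.8 MHz | 1.6×10³ |

### D. Readout Noise

An oscillation can be read out by conversion between two modes, an idea taken from gravitational wave detection [16]. Tune the modes to the same frequency and couple them equally to one line. Their difference, a₋, is then decoupled from the line and stores the pump energy U = |a₋|². Their sum, a₊, radiates into the line at a rate γ. Both have the intrinsic decay rate γ₀ = ω/Q_r, and

$$\dot a_+=-\tfrac12(\gamma+\gamma_0)\,a_+-\tfrac{i}{2}\,\omega\,\Delta K\,h(t)\,a_- .$$

The output power is γ|a₊|² and lies in one quadrature. For a system noise temperature T_N, the one-sided noise density referred to h is

$$S_h=\frac{k_BT_N\,[(\gamma+\gamma_0)^2+4\Omega^2]}{\gamma\,U\omega^2\,\Delta K^2}.\tag{15}$$

Take 2 GHz modes with Q_r = 10⁴ and |ΔK| = 1.6×10³, a dissipated power γ₀U = 10 mW, T_N = 10 K and γ/2π = 1 MHz. At 0.5 MHz, (15) gives S_h^{1/2} ≈ 3×10⁻¹⁷ Hz^{−1/2}. This is a readout floor, and excludes pump leakage and excess material noise.

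## V. A NEW LIMIT FROM A FUSED SILICA PLATE

The strain term in (3) has already been exposed to a very sensitive measurement. Each of the two Holometer interferometers has arms of length L = 39.06 m and a silica beamsplitter of thickness d = 1.3 cm, whose thickness resonance is at f₀ = 226 kHz [5,7,17].

### A. Response of the Plate

We treat the beamsplitter as laterally infinite. The rim adds further resonances of the kind covered by (11). The lateral strain is then zero, and by (3) the normal stress is C₁₁u′ + (C₁₁ + 2C₁₂)h. Setting this to zero on both faces and solving the wave equation at frequency f gives

$$\frac{\delta d}{d}=-b\,h\,\frac{\tan x}{x},\qquad x=\frac{\pi f}{2f_0},\qquad b=1+\frac{2C_{12}}{C_{11}}=1.41 .\tag{16}$$

Averaged through the plate, the index changes by

$$\delta n=-\frac{n^3}{2}\left[(p_{11}+2p_{12})\,h+p_e\frac{\delta d}{d}\right].\tag{17}$$

For silica, n = 1.45, p₁₁ = 0.121 and p₁₂ = 0.270 [18]. At 45° incidence, p_e is 0.270 for s polarization and 0.235 for p polarization.

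For f ≫ f₀, (17) gives δn/n = −0.70h. The value used in [5,7] is −0.01h. That dispersive term has the same sign as ours, and we drop it.

As a check, take a Lorentz model in which n² − 1 is proportional to Nα/ω₀², with ω₀ ∝ α². If the density N scales as α³, the index is constant, as in [7]. If N is fixed, then n² − 1 ∝ α⁻³ and δn/n = −0.79h, close to the result above.

### B. Response of the Interferometer

Let the coated face be at z₁ and the back face at z₂ = z₁ + d, and put Φ = d(n² − ½)^{1/2}. Transmission adds the optical path Φ − d/√2. Reflection from outside adds √2z₁, and reflection from inside adds 2Φ − √2z₂.

On both the outward and the return passage, the two arms therefore differ by Φ − (z₁ + z₂)/√2. The mid-plane is at rest, so the equivalent change X in the arm length difference obeys

$$2X(t)=\delta\Phi(t)+\delta\Phi(t-2L/c).$$

Inserting (16) and (17), an oscillation of amplitude h₀ gives the amplitude

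$$X_0=1.15\,d\,h_0\,G(f),\qquad G(f)=\left|\cos\frac{2\pi fL}{c}\right|\,\left|1+\xi\frac{\tan x}{x}\right| ,\tag{18}$$

where ξ is 0.97 or 1.05 according to the polarization.

The last factor of G falls below 3/4 on a fraction of frequencies of at most about 0.2 MHz/f. The cosine exceeds 1/2 over two thirds of the band. The shot noise of one interferometer, 2.1×10⁻¹⁸ m Hz^{−1/2} [17], corresponds at G = 1 to

$$S_h^{1/2}=1.4\times10^{-16}\ \mathrm{Hz}^{-1/2}.\tag{19}$$

### C. The Limit

With 381 Hz resolution, the cross spectrum of the two interferometers reached a noise of (2.1×10⁻²⁰ m)²/Hz in 145 hours [17]. Scaled to the 704 hours searched in [5], this is σ_X = 2.0×10⁻⁴⁰ m²/Hz. That search found no genuine line above a threshold of 5.31 standard deviations. We use this null result, but not the response function of [5].

A line narrower than one bin contributes X₀²/(2Δf) to the cross spectrum. We take Δf = 800 Hz to allow for the window and for a line lying between bins. We count a line as excluded only above 10σ_X, which covers the threshold, the noise median and a 95% detection margin. This gives X₀ < 1.8×10⁻¹⁸ m, or h₀G < 1.2×10⁻¹⁶.

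We add 30% for the calibration, the photoelastic constants and the lower circulating power quoted in [5]. The result is

$$\boxed{\ \frac{\delta\alpha}{\alpha}<\frac{1.6\times10^{-16}}{G(f)},\qquad 1\ \mathrm{MHz}<f<25\ \mathrm{MHz}.\ }\tag{20}$$

This applies where the spectrum is shot noise limited, and so omits the narrow acoustic and cavity lines. The instrument is best calibrated below 6 MHz [17]. Above that frequency we rely on the calibration as [5] does.

### D. Comparison With Atomic Spectroscopy

The best published limit we know in this band comes from apparatus B of Tretiak et al. [6]. It is given as a curve. We have not digitized it, and instead estimate the best value its stated parameters allow.

That experiment sent 5 mW, or N_γ = 2.1×10¹⁶ photons per second, through a Doppler broadened line of standard width w = 159 MHz. At optical depth τ, the shot noise in frequency is S_ν = 2e^τ/[N_γ(dτ/dν)²]. A Gaussian line of peak depth τ₀ has (dτ/dν)² = 2τ²ln(τ₀/τ)/w².

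We take τ₀ = 10, on which the result depends only logarithmically. The optimum is then S_ν = 2w²/(1.9N_γ). With a transition frequency of 352 THz and a sensitivity coefficient of 2.26 [6], this gives S_h^{1/2} = 1.4×10⁻¹⁵ Hz^{−1/2} for a perfect detector. That is ten times larger than (19).

Nine hours of 0.1 s records, with a threshold of five standard deviations and no allowance for losses, could then reach about 6×10⁻¹⁶. Our conservative limit (20) is lower wherever G > 0.27, which is about four fifths of the band, and it is nearly four times lower at G = 1.

Apparatus A of [6] is more sensitive than B. Its authors do not derive their limits from it because of unresolved spurious lines, and we make no comparison with it.

## VI. DISCUSSION

The conflict between sensitivity and loss identified in [2] applies to a freely relaxing crystal. Once the lattice is constrained, the sensitivity is set by the strain derivative of the permittivity, and no absorption line is required. For the dual mode resonator this raises the coefficient from about unity to about 10³. For existing data it gives the limit (20).

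The results differ in their standing. Equation (3) is exact to first order for non-relativistic matter, and (11) follows within linear elasticity. The KTaO₃ figures are predictions for an instrument that has not been built. The limit (20) is derived from published noise levels and a published null result, and applying (18) bin by bin to the recorded spectrum would sharpen it. For microwave sapphire, (7) has no small dispersive factor, but we do not have the strain coefficients needed to evaluate it.

Two existing bounds remain stronger. The drift limit of optical clocks [3] is not approached, since the frame would have to creep by less than about 4×10⁻²⁰ per year. For galactic dark matter coupled linearly to photons, equivalence principle tests also remain more restrictive than direct searches in this band [6]. Those tests bound a force rather than α(t), and give no limit on δα/α without a model for the field and its local density.
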